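# A short proof of the Riccati cell problem for periodic boundary layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moskow showed that the Dirichlet-to-Neumann operator $N$ of the boundary layer problem in periodic homogenization satisfies $Na^{-1}N+[G,N]=L_\perp$ on the period cell. Her proof takes as input the regularity theory of Gérard-Varet and Masmoudi for a degenerate elliptic equation. We give a proof of about one page that includes this input and covers all normals at once. Smoothness is read off from a formula for the solution. The Riccati equation, after completing a square, is conservation of energy. In that form it also yields the boundary density and the boundary layer tail, without small-divisor estimates or Poisson kernels.

## 1. Statement and background

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, let $a\in C^\infty(\mathbb T)$ be positive, and let $n\in\mathbb R^d$ be a unit vector. All functions are real. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb T)$, and add a subscript $a$ for the weight $a$. On $\mathbb T$ define

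$$
G=n\cdot\nabla,\qquad \nabla^\perp=\nabla-nG,\qquad L_\perp=-\nabla^\perp\!\cdot a\nabla^\perp,\qquad L=-\nabla\cdot a\nabla=L_\perp-GaG .
$$

The *lifted boundary layer problem* for $u(t,\theta)$ on $Z=[0,\infty)\times\mathbb T$ is

$$
(\partial_t-G)\,a\,(\partial_t-G)u=L_\perp u,\qquad u(0)=f. \tag{1}
$$

If $u$ solves (1), then $y\mapsto u(-y\cdot n,y)$ is $a$-harmonic in the half-space $\{y\cdot n<0\}$ and has boundary values $f$.

Write $u'=\partial_tu$ and

$$
D=\nabla-n\partial_t=\nabla^\perp-n(\partial_t-G).
$$

We say that $u$ has *finite energy* if $Du\in L^2(Z)$.

**Theorem 1.** *Let $n$ be any unit vector. For every $f\in C^\infty(\mathbb T)$, problem (1) has exactly one finite-energy solution $u_f\in C^\infty(Z)$. The operator*

$$
Nf:=-a(\partial_t-G)u_f\big|_{t=0}
$$

*on $C^\infty(\mathbb T)$ is symmetric and non-negative, and*

$$
Na^{-1}N+[G,N]=L_\perp . \tag{2}
$$

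*Moreover $u_f(t)=e^{-tK}f$, where $K:=a^{-1}N-G$. That is, $u_f$ is the unique smooth solution of*

$$
u'=-Ku,\qquad u(0)=f. \tag{3}
$$

### The known proof

Equations (2) and (3) are the main theorem of Moskow [M, Theorem 3]. Hers is the only proof we know of, and it has two parts.

- **Existence, uniqueness and smoothness of $u_f$** are quoted from Gérard-Varet and Masmoudi [GM1, Proposition 2]; see also [GM2]. This is where the analysis lies. The energy controls only $d$ of the $d+1$ derivatives, so elliptic regularity does not apply on $Z$. Smoothness is obtained there from energy estimates for derivatives of every order. For rational $n$, [M, Remark 4] appeals instead to the theory of strip problems.
- **The two equations** are then deduced in a few lines. Translation in $t$ gives (3), and substituting (3) into (1) gives (2).

To pass from $N$ to the boundary layer tail, [M] also imports the convergence of the layer at infinite depth. For Diophantine $n$ this comes from the Saint-Venant estimates of [GM1]. For general irrational $n$ it comes from Prange's asymptotic expansion of the Poisson kernel [P]. Those papers treat general elliptic systems, whereas we work in the scalar setting of [M].

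### What is new

Theorem 1 is known; the contribution is its proof.

1. **The estimates on derivatives are removed.** The solution for translated data is given by one formula, (6), which is smooth in the translation. No regularization, commutator estimate or weak limit is needed.
2. **Equation (2) is identified as the isometry $\|Kf\|_a=\|\nabla f\|_a$.** This follows by multiplying (1) by $u'$. It needs neither (3) nor any continuity property of $N$.
3. **The theory at infinite depth is no longer an input.** The isometry contains the full gradient rather than $\nabla^\perp$, so Poincaré's inequality replaces the small-divisor analysis. This proves the density theorem [M, Theorem 4] with its convergence hypothesis removed (Section 3).

Step 3 below is about as long as Moskow's substitution. The saving is in the analysis that her argument imports. Our proof of Theorem 1 uses only the Lax–Milgram lemma, the smoothness of operator inversion, the Sobolev embedding and calculus.

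The individual devices have precedents. Obtaining regularity from smooth dependence on a translation is the "parameter trick" of parabolic theory [A, EPS]. The isometry is an identity of Rellich type. Maekawa and Miura [MM] prove the corresponding factorization for uniformly elliptic $t$-independent operators, a class that excludes (1). The choice of the sequence $t_j$ in Step 2 and the translation in depth in Step 4 are taken from [M].

## 2. Proof of Theorem 1

The equation in (1) can be written in either of the forms

$$
D\cdot(aDu)=0,\qquad\qquad au''=Su'+Lu, \tag{4}
$$

where the operator $Sg:=aGg+G(ag)$ is antisymmetric.

Let $E$ be the space of $v\in C([0,\infty);L^2(\mathbb T))$ with $Dv\in L^2(Z)$. Give it the squared norm $\|v(0)\|^2+\|Dv\|^2_{L^2(Z)}$, and let $E_0=\{v\in E:v(0)=0\}$. The $t$-derivative of $v(t,\theta-tn)$ is $-(n\cdot Dv)(t,\theta-tn)$, so

$$
\|v(t)\|\le\|v(0)\|+\sqrt t\,\|Dv\|_{L^2(Z)} . \tag{5}
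$$

Hence $E$ is a Hilbert space, and convergence in $E$ implies convergence of distributions.

**Step 1: a smooth solution.** For $h\in\mathbb R^d$ define $g_h\in E$ and $B_h:E\to E_0^*$ by

$$
g_h(t,\theta)=e^{-t}f(\theta+h),\qquad (B_hw)(v)=\int_Z a(\theta+h)\,Dw\cdot Dv .
$$

By Lax–Milgram, $B_h|_{E_0}$ is invertible. So exactly one $u^h\in E$ satisfies $B_hu^h=0$ and $u^h(0)=f(\cdot+h)$, namely

$$
u^h=g_h-\big(B_h|_{E_0}\big)^{-1}B_h\,g_h . \tag{6}
$$

Since $a$ and $f$ are smooth, $B_h$ and $g_h$ are $C^\infty$ functions of $h$ in norm. Inversion is smooth, so $h\mapsto u^h\in E$ is $C^\infty$.

Put $u=u^0$. By uniqueness, $u^h(t,\theta)=u(t,\theta+h)$. Differentiating at $h=0$ gives

$$
\partial_\theta^\alpha u\in E\qquad\text{for every }\alpha. \tag{7}
$$

Thus all $\theta$-derivatives of $u$ and of $u'=Gu-n\cdot Du$ lie in $L^2((0,T)\times\mathbb T)$ for every $T$. Since $B_0u=0$, equation (4) holds in distributions. Its second form expresses every remaining derivative of $u$ through these, with smooth coefficients. By the Sobolev embedding, $u\in C^\infty(Z)$.

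**Step 2: Green's formula.** Let $u$ be any smooth finite-energy solution. The function $\|Du(t)\|^2$ is integrable at infinity and $1/t$ is not. So there are $t_j\to\infty$ with $t_j\|Du(t_j)\|^2\to0$. By (5),

$$
\|Du(t_j)\|\,\|v(t_j)\|\to0\qquad\text{for every }v\in E. \tag{8}
$$

For smooth $v\in E$, integrate $D\cdot(v\,aDu)=aDu\cdot Dv$ over $(0,t_j)\times\mathbb T$. By (8) the boundary term at $t_j$ tends to zero, so

$$
\int_Z aDu\cdot Dv=\langle a\,n\cdot Du(0),\,v(0)\rangle . \tag{9}
$$

If $u(0)=0$, taking $v=u$ gives $Du=0$, and then $u=0$ by (5). So $u_f$ is unique, and $N$ is a well-defined linear operator on $C^\infty(\mathbb T)$. Since $Nf=a\,n\cdot Du_f(0)$, formula (9) gives

$$
\langle Nf,g\rangle=\int_Z aDu_f\cdot Du_g .
$$

Hence $N$ is symmetric and non-negative.

**Step 3: conservation of energy.** For $u=u_f$ let $H(t)=\|\nabla u(t)\|_a^2-\|u'(t)\|_a^2$. By (4),

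$$
H'=2\langle Lu-au'',u'\rangle=-2\langle Su',u'\rangle=0 .
$$

Since $nu'=\nabla u-Du$, we also have $H=2\langle Du,\nabla u\rangle_a-\|Du\|_a^2$. By (7) and (8), this tends to zero along $t_j$. So $H\equiv0$. The definition of $N$ says that $u'(0)=-Kf$, and therefore

$$
\boxed{\ \|Kf\|_a=\|\nabla f\|_a\ } \tag{10}
$$

By polarization $K^TaK=L$, where $K^T=Na^{-1}+G$. Written out, this is

$$
L_\perp-GaG=(Na^{-1}+G)(N-aG)=Na^{-1}N+[G,N]-GaG,
$$

which is (2).

**Step 4: the evolution.** For $s\ge0$, the translate $u_f(s+\cdot)$ is the finite-energy solution with data $u_f(s)$. Its derivative at $0$ is therefore $-Ku_f(s)$, which is (3). Any smooth solution of $w'=-Kw$ satisfies

$$
\frac{d}{dt}\|w\|_a^2=-2\langle Nw,w\rangle-\int_{\mathbb T}(n\cdot\nabla a)\,w^2\le C\|w\|_a^2 ,
$$

so the solution of (3) is unique. $\qquad\blacksquare$

## 3. The density and the tail

The purpose of (2) is to compute the limit of the layer at infinite depth. This application also follows quickly from (10).

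Let $\chi\in C^\infty(\mathbb T)$ be the usual cell corrector in the direction $n$. It has mean zero and satisfies $\nabla\cdot a(n-\nabla\chi)=0$. The homogenized coefficient in that direction is

$$
A=\int_{\mathbb T}a(1-G\chi)=\|n-\nabla\chi\|_a^2\ge\min a .
$$

The boundary density of [P, AKMP, M] is

$$
\rho=\frac{a(1-G\chi)+N\chi}{A}=\frac{a\,(1+K\chi)}{A}.
$$

We call $n$ *irrational* if $\mathbb Rn\cap\mathbb Z^d=\{0\}$.

**Theorem 2.** *Let $n$ be any unit vector and let $f\in C^\infty(\mathbb T)$.*

*(i) We have $N(\rho/a)+G\rho=0$ and $\int\rho=1$. Moreover $\langle\rho,u_f(t)\rangle=\langle\rho,f\rangle$ for all $t\ge0$.*

*(ii) For all $T>0$, with $C$ depending only on $\max a/\min a$,*

$$
\Big\|\frac1T\int_0^Tu_f(t)\,dt-\langle\rho,f\rangle\Big\|\le\frac{C\,\|f\|_\infty}{T}.
$$

*(iii) We have $\rho\ge0$, and $\rho$ is the only solution of $N(\rho/a)+G\rho=0$ with integral one, even among weak solutions in $L^2(\mathbb T)$.*

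*(iv) If $n$ is irrational, then $u_f(t)\to\langle\rho,f\rangle$ uniformly on $\mathbb T$ as $t\to\infty$. In particular, the boundary layer tail $d(n)=\lim_{t\to\infty} u_\chi(t)$ equals $\langle\rho,\chi\rangle$.*

Parts (i) and (iii) contain [M, Theorem 4]. There, (iii) is proved under the hypothesis that every $u_f(t)$ converges in $L^2(\mathbb T)$ to a constant, and uniqueness at rational normals is left open. Part (iv) recovers Prange's convergence theorem and formula in the present setting. For the existence of the limit alone, an argument by almost periodicity is sketched in [FZ].

**Proof.** We first record the maximum principle

$$
\min f\le u_f\le\max f . \tag{11}
$$

Choose a smooth $\phi$ that vanishes on $(-\infty,\max f]$ and has $0<\phi'\le1$ elsewhere. Then $v=\phi(u_f)\in E_0$, and (9) gives $\int_Za\,\phi'(u_f)|Du_f|^2=0$. So $Dv=0$, and $v=0$ by (5). This is the upper bound. For the lower bound, replace $f$ by $-f$.

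(i) Since $u_1=1$, we have $N1=0$. By symmetry $\int Ng=0$ for every smooth $g$, and in particular $\int\rho=1$. The polarized form of (10) and the corrector equation give

$$
A\langle\rho,Kg\rangle=\langle1,Kg\rangle_a+\langle K\chi,Kg\rangle_a=-\langle n,\nabla g\rangle_a+\langle\nabla\chi,\nabla g\rangle_a=0 .
$$

So $K^T\rho=0$, which is the stated equation. By (3), $\langle\rho,u_f(t)\rangle$ is constant.

(ii) Let $m_T=T^{-1}\int_0^Tu_f\,dt$. By (10), $K$ is continuous from the $H^1$ norm to the $L^2$ norm, so (3) integrates to $Km_T=(f-u_f(T))/T$. Then (10) and (11) give

$$
\|\nabla m_T\|\le C\|f\|_\infty/T .
$$

Let $c_T=\int_{\mathbb T} m_T$. By Poincaré's inequality, $\|m_T-c_T\|\le C\|f\|_\infty/T$. By (i),

$$
|\langle\rho,f\rangle-c_T|=|\langle\rho,m_T-c_T\rangle|\le\|\rho\|\,\|m_T-c_T\| .
$$

Finally, (i) gives $\int\rho^2/a=\langle\rho,1+K\chi\rangle/A=1/A$, so $\|\rho\|^2\le\max a/\min a$.

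(iii) If $f\ge0$, then $m_T\ge0$ by (11), so $\langle\rho,f\rangle\ge0$ by (ii). Hence $\rho\ge0$.

Suppose that $\ell\in L^2(\mathbb T)$ has integral one and that $\langle\ell,Kg\rangle=0$ for all smooth $g$. By (3) and (ii), $\langle\ell,f\rangle=\langle\ell,m_T\rangle\to\langle\rho,f\rangle$ for every smooth $f$. So $\ell=\rho$.

(iv) Let $u=u_f$. Its forward difference quotients in $t$, of any order, are smooth finite-energy solutions. Applying (11) to them and passing to the limit gives

$$
\|\partial_t^ku(t)\|_\infty\le\|\partial_t^ku(0)\|_\infty\qquad(k\ge0,\ t\ge0).
$$

(A similar first-order comparison appears in [SZ].) By (4), each $w=\partial_t^ku$ satisfies

$$
\Delta_\theta w=2Gw'-w''-a^{-1}\nabla a\cdot(\nabla w-nw').
$$

Suppose that each $\partial_t^ku(t)$ is bounded in $H^m(\mathbb T)$, uniformly in $t$. Then the right side is bounded in $H^{m-1}(\mathbb T)$, so by Fourier series each $\partial_t^ku(t)$ is bounded in $H^{m+1}(\mathbb T)$. Starting from $m=0$, we find that $u(t)$ is bounded in every $H^m(\mathbb T)$.

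With $t_j$ as in Step 2, a subsequence of $u(t_j)$ therefore converges in $C^1(\mathbb T)$ to some $g$. Since $|\nabla^\perp u|\le|Du|$, we have $\nabla^\perp g=0$. So $\hat g(k)=0$ unless $k\in\mathbb Rn$, and $g$ is constant. By (i), $g=\langle\rho,f\rangle$. Applying (11) to $u(t_j+\cdot)-g$ along the subsequence gives

$$
\sup_{t\ge t_j}\|u(t)-g\|_\infty\le\|u(t_j)-g\|_\infty\to0 .\qquad\blacksquare
$$

## 4. Two remarks

**Bounded solutions.** In [M], $u_f$ is described both as the finite-energy solution and as the bounded solution. The two descriptions agree. By (11), $u_f$ is bounded. Conversely, let $w$ be a smooth bounded solution with $w(0)=0$, and put $e(T)=\int_0^T\|Dw\|_a^2\,dt$. Integrating by parts as in Step 2,

$$
e(T)=-\langle a\,n\cdot Dw(T),w(T)\rangle\le C\sqrt{e'(T)} .
$$

If $e(T_0)>0$, then the positive function $1/e$ has derivative at most $-C^{-2}$ on $[T_0,\infty)$, which is impossible. So $Dw=0$ and $w=0$.

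**Function spaces.** The spaces to which $N$ and $[G,N]$ extend are left open in [M]. By (10), $N=a(K+G)$ extends to a bounded map $H^1\to L^2$. By symmetry it also extends to a bounded map $L^2\to H^{-1}$. Thus every term of (2) is bounded from $H^1(\mathbb T)$ to $H^{-1}(\mathbb T)$, and (2) holds in that sense. The bounds depend only on $\min a$ and $\max a$, and not on $n$.
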